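\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\rhob{\bar\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
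\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The Eisenstein ideal of prime level in the cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$ be a prime and let $\ell\equiv1\pmod p$ be a prime which is inert in the cyclotomic $\ZZ_p$-extension of $\QQ$. Over each layer of this extension, consider the cuspidal Eisenstein Hecke algebra of weight $k$ and level $\Gamma_0(\ell)$. We prove that, for $\ell$ outside a set of density zero, the inverse limit of these algebras is a power series ring over $\ZZ_p$. We compute the number of variables from the Frobenius at $\ell$ in a Heisenberg extension that does not depend on $\ell$. This number is unbounded, and we find its exact distribution. In weight $2$ the results hold for every $p\geq 5$, and there are $2m-1$ variables for a proportion $(p-1)/p^m$ of the levels. In higher weight they hold under the hypotheses used by Deo over $\QQ$.
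\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge5$ and $\ell$ be primes with $\ell\equiv1\pmod p$. Mazur \cite{M} showed that some cusp form of weight $2$ and level $\Gamma_0(\ell)$ is congruent modulo $p$ to the Eisenstein series. He asked what can be said in general about the size of the Hecke algebra $\TT_0$ which records these congruences. One would like to compute this size, to know whether it is bounded, and to know how it is distributed as $\ell$ varies.

The algebra $\TT_0$ is the bottom of a tower $\TT_0\leftarrow\TT_1\leftarrow\cdots$ of Hecke algebras of Hilbert modular forms over the layers of the cyclotomic $\ZZ_p$-extension. In this article we answer the three questions for the limit of the tower.

\subsection{History}
Merel \cite{Me} found a numerical criterion for $\TT_0$ to have $\ZZ_p$-rank at least $2$, and Lecouturier \cite{L} found one for rank at least $3$. Lang, M\"uller and Palvannan \cite{LMP} have recently given a uniform treatment of both. Calegari and Emerton \cite{CE} brought deformation theory to the problem. Wake and Wang-Erickson \cite{WWE} expressed the rank through Massey products, and their computations suggest that rank $m$ occurs with density $(p-1)/p^m$. In weight $k>2$, criteria for rank one are due to Wake \cite{W} and Deo \cite{D}. Deo's criterion is the non-vanishing of two cup products $c_0\cup a_0$ and $c_0\cup b_0$. The Galois-theoretic criteria involve the behaviour of $\ell$ in fields that ramify at $\ell$, so the Chebotarev theorem does not give their densities.

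Limits of ordinary deformation rings along the cyclotomic tower were studied by Hida \cite{H}, who conjectured that they are noetherian. Burungale and Clozel \cite{BC} proved that such a limit is a power series ring, assuming that it is noetherian and that certain $\mu$-invariants vanish; see also \cite{RS}. Burungale, Clozel and Mazur \cite{BCM} took up the question of its dimension. Under noetherian hypotheses, they showed that the dimension can be made large by allowing ramification at more and more primes.

\subsection{Aim and Setup}
Our aim is to determine the limit, and the distribution of its dimension, when the level is a single prime. We make no assumption on noetherianity or on $\mu$-invariants.

\begin{setup}\label{setup}
Let $p\ge5$ be a prime, let $k\ge2$ be even, let $\omega$ be the mod $p$ cyclotomic character, and put $\chi=\omega^{k-1}$. Let $H_0$ be the Galois group of the maximal extension of $\QQ$ unramified outside $p\infty$. We assume:
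\begin{enumerate}
\item $p-1\nmid k$;
\item the $\chi^{-1}$-eigenspace of the $p$-class group of $\QQ(\zeta_p)$ is zero;
\item $\dim H^1(H_0,\chi)=1$.
\end{enumerate}
Let $\cL$ be the set of primes $\ell$ with $\ell\equiv1\pmod p$ and $\ell\not\equiv1\pmod{p^2}$.
\end{setup}

Conditions (1)--(3) are those of \cite{D}. They depend only on $k$ modulo $p-1$. They hold for every $p\ge5$ when $k=2$, and (2) and (3) hold for every $k$ when $p$ is regular. We work in Setup~\ref{setup} throughout.

Let $F_\infty=\bigcup F_n$ be the cyclotomic $\ZZ_p$-extension of $\QQ$, with $[F_n:\QQ]=p^n$ and Galois group $\Gamma$. Let $\fp$ be the prime of $F_n$ above $p$. A prime $\ell\equiv1\pmod p$ belongs to $\cL$ exactly when it stays prime in every $F_n$.

Fix $\ell\in\cL$ and an embedding $\overline\QQ\subset\overline\QQ_p$. Let $\Pi_n$ be the set of cuspidal Hilbert newforms $f$ over $F_n$ of parallel weight $k$, trivial character and level dividing $\ell$ such that
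\[
a_\fq(f)\equiv1+N\fq^{k-1}\qquad\text{for all primes }\fq\nmid\ell,
\]
modulo the maximal ideal of $\overline\ZZ_p$. Let $\TT_n\subset\prod_{f\in\Pi_n}\overline\ZZ_p$ be the $\ZZ_p$-algebra generated by the Hecke operators $T_\fq$ with $\fq\nmid p\ell$. It also contains $T_\fp$, and $\TT_0$ is the cuspidal algebra of \cite{M}, \cite{W} and \cite{D} (see \S\ref{sec:hecke}). Base change gives surjections $\TT_{n+1}\to\TT_n$, and we put
\[
\TT_\infty=\varprojlim\TT_n.
\]
If $k=2$, define $\Pi_n^+$ and $\TT_n^+$ in the same way with level dividing $\ell\fp$. If $k>2$, put $\Pi_n^+=\Pi_n$ and $\TT_n^+=\TT_n$.

We next define the invariant which governs $\TT_\infty$. Let $\Omega=\FF_p[[\Gamma]]=\FF_p[[T]]$ and let $\Psi:H_0\to\Gamma\subset\Omega^\times$ be the tautological character. The modules $H^1(H_0,\Omega(\chi\Psi))$ and $H^1(H_0,\Omega(\omega\Psi^{-1}))$ are free of rank one. Choose generating cocycles $b$ and $u$, and a cochain $z:H_0\to\Omega(\omega^k)$ with $dz=-b\cup u$ (see \S\ref{sec:heis}). None of these depends on $\ell$. For $g\in\ker\omega$, put
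\[
\Theta(g)=b(g)u(g)+(\Psi(g)-1)z(g)\in\FF_p[[T]],
\]
and define
\[
\Theta_\ell=\Theta(\Frob_\ell),\qquad d(\ell)=1+\ord_T\Theta_\ell\in\{1,2,\dots,\infty\}.
\]

\subsection{Main Results}

\begin{thmA}\label{thmA}
Let $\ell\in\cL$ and suppose that $d=d(\ell)$ is finite. Then
\[
\TT_\infty\simeq\ZZ_p[[X_1,\dots,X_d]],
\]
and there is a constant $C>0$ such that $\rank_{\ZZ_p}\TT_n\ge Cp^{nd}$ for all $n$. If $k>2$ and $d(\ell)=\infty$, then $\TT_\infty$ is not noetherian.
\end{thmA}

\begin{thmA}\label{thmB}
The primes $\ell\in\cL$ with $d(\ell)=\infty$ have density zero. For each $d\ge1$, the primes with $d(\ell)=d$ have a natural density $P(d)$ in $\cL$, given as follows.
\begin{enumerate}
\item If $k\equiv2\pmod{p-1}$, then $d(\ell)$ is never even, and
\[
P(2m-1)=\frac{p-1}{p^m}\qquad(m\ge1).
\]
\item If $k\not\equiv2\pmod{p-1}$, then
\[
P(1)=\Bigl(1-\frac1p\Bigr)^2,\qquad P(d)=\frac{(2p-1)(p-1)}{p^{d+1}}\qquad(d\ge2).
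\]
\end{enumerate}
\end{thmA}

Thus $\TT_\infty$ is noetherian, and even regular, for almost all $\ell\in\cL$, and its dimension is unbounded for fixed $p$ and $k$. In weight $2$, half of its Krull dimension obeys exactly the law that is expected for the rank of Mazur's algebra.

Theorem~\ref{thmA} rests on an $R=\TT$ theorem at every layer, which has no exceptional levels. Let $R_n$ be the ordinary deformation ring over $F_n$ defined in \S\ref{sec:def}.

\begin{thmA}\label{thmC}
For every $\ell\in\cL$ and every finite $n$, the natural map $R_n\to\TT_n^+$ is an isomorphism of complete intersection rings.
\end{thmA}

For $n=0$ and $c_0\cup b_0\ne0$, this is one of the main theorems of \cite{D}. Our results also give exact densities over a fixed number field.

\begin{corA}\label{corD}
Let $n\ge1$, and let $t_n(\ell)$ be the least number of generators of $\TT_n^+$ as a $\ZZ_p$-algebra. For every $\ell\in\cL$,
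\[
\min(d(\ell),p^n-1)\le t_n(\ell)\le d(\ell).
\]
Hence, for $1\le j\le p^n-2$, the primes with $t_n(\ell)=j$ have density $P(j)$ in $\cL$. Moreover $\rank_{\ZZ_p}\TT_n^+\ge2^{p^n-1}$ for a positive proportion of $\ell\in\cL$.
\end{corA}

The last result describes the generic case. Let $b_0$ be a generator of $H^1(H_0,\chi)$. Its restriction to a decomposition group at $\ell$ is non-zero if and only if Deo's cup product $c_0\cup b_0$ is non-zero \cite[\S3.3]{D}.

\begin{corA}\label{corE}
We have $d(\ell)=1$ if and only if $b_0$ is locally non-zero at $\ell$ and $p$ is not a $p$-th power modulo $\ell$. In this case $\rank_{\ZZ_p}\TT_n^+=p^n\rank_{\ZZ_p}\TT_0^+$ for all $n$.
\end{corA}

\begin{rem}
We do not prove that the rank of $\TT_0$ itself is unbounded, and we do not find its distribution. Nor do we prove that the exceptional set in Theorem~\ref{thmB} is empty. By Proposition~\ref{prop:rec}, that is a statement of the same kind as Greenberg's $\mu=0$ conjecture \cite[Conjecture 1.11]{G}, in the non-split case studied by Trifkovi\'c \cite{T}. For recent work on Greenberg's conjecture, which we do not use, see \cite{LY} and \cite{X}.
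\end{rem}

\subsection{Sketch of the proofs of main results}
As in \cite{D}, we deform a non-split extension $\rhob$ of $\chi$ by the trivial character. Its class $c$ is ramified at $\ell$ and trivial at $p$. We show that $R_n$ has no more relations than generators. The work of Skinner and Wiles makes $R_n$ finite over $\ZZ_p$, so it is a flat complete intersection; this way of obtaining flatness is familiar from \cite{KW}. It is reduced by a theorem of Newton and Thorne, and Theorem~\ref{thmC} follows.

Over $F_\infty$ the relevant groups $H^2$ vanish, and with them the cup products which control $\TT_0$. Only one condition at $p$ remains. It is measured by a local invariant of the triple Massey product $\langle c,b,u\rangle$, in which just one of the three classes depends on $\ell$. Global reciprocity moves this invariant from $p$ to $\ell$, as in R\'edei's reciprocity law, and there it becomes $\Theta_\ell$. This computes the tangent space of the limit. When $\Theta_\ell\ne0$ it also shows that the limit is unobstructed, which is the phenomenon found in \cite{BC}. Finally we determine the Galois group of the field cut out by $b$, $u$ and $z$, and apply the Chebotarev theorem.

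\subsection{Structure of the paper}
The deformation rings are introduced in \S\ref{sec:def}. In \S\ref{sec:prelim} we prove the reciprocity law and determine the deformation ring over $F_\infty$. In \S\ref{sec:hecke} we compare deformation rings with Hecke algebras. The remaining proofs are in \S\ref{sec:main}.

\subsection{Notation}
For $0\le n\le\infty$, let $G_n$ and $H_n$ be the Galois groups over $F_n$ of its maximal extensions unramified outside $p\ell\infty$ and outside $p\infty$, respectively. Let $D_{n,p}$ and $D_{n,\ell}$ be the local Galois groups at $\fp$ and $\ell$, and let $I_{n,p}\subset D_{n,p}$ be the inertia group. Both $I_{0,p}$ and $D_{0,\ell}$ map onto $\Gamma$. The inertia group at $\ell$ does not depend on $n$. We fix an element $\tau$ of it which generates its maximal pro-$p$ quotient.

The $p$-adic cyclotomic character is $\varepsilon$. Cochains are continuous, and $h^i=\dim_{\FF_p}H^i$. The tangent space of a profinite local $\ZZ_p$-algebra with residue field $\FF_p$ is the space of its continuous homomorphisms to $\FF_p[\epsilon]/(\epsilon^2)$. A continuous map of such algebras is surjective if and only if it is injective on tangent spaces. We use local duality, the Poitou--Tate sequence and the Euler characteristic formulas as in \cite{NSW}.

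\section{Deformation rings}\label{sec:def}

\begin{lem}\label{lem:coh}
Let $0\le n\le\infty$.
\begin{enumerate}
\item $H^i(H_0,\omega^k)=0$ for all $i$, and $h^1(H_0,\omega)=h^1(H_0,\chi)=1$.
\item $H^2(H_n,\theta)=0$ for $\theta\in\{1,\omega,\chi,\chi^{-1}\}$, and $H^1(H_\infty,\FF_p)=0$.
\item The restriction map $H^1(H_n,\chi^{-1})\to H^1(D_{n,p},\chi^{-1})$ is bijective.
\item For $\theta\in\{1,\chi,\chi^{-1}\}$ we have $H^2(G_\infty,\theta)=0$, and evaluation at $\tau$ gives an exact sequence
\[
0\to H^1(H_n,\theta)\to H^1(G_n,\theta)\to\FF_p\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a character of $H_0$, the number $h^1-h^0-h^2$ is $1$ if the character is odd and $0$ if it is even. We have $h^1=1$ for $\theta=1,\omega,\chi$, by the Kronecker--Weber theorem, Kummer theory and hypothesis (3) respectively. So $h^2=0$ for these characters.

On $D_{0,p}$ the character $\chi^{-1}$ is neither $1$ nor $\omega$, so $h^1(D_{0,p},\chi^{-1})=1$. For $n=0$ the map in (3) is injective by hypothesis (2). Hence it is bijective and $H^2(H_0,\chi^{-1})=0$. The Poitou--Tate sequence now gives $H^1(H_0,\omega^k)=0$, and (1) follows from the Euler characteristic formula.

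The module induced from $\theta|_{H_n}$ is a successive extension of copies of $\theta$, and $p$ does not split in $F_n$. So Shapiro's lemma extends (3) and the vanishing of $H^2$ to every finite $n$. Direct limits give the case $n=\infty$. Since $\Gamma$ has cohomological dimension one and $H^1(\Gamma,\FF_p)=H^1(H_0,\FF_p)$, we have $H^1(H_\infty,\FF_p)^\Gamma=0$. This forces $H^1(H_\infty,\FF_p)=0$.

Let $\kappa_n$ be the residue field of $F_n$ at $\ell$. The localization sequence reads
\begin{multline*}
0\to H^1(H_n,\theta)\to H^1(G_n,\theta)\to H^0(\kappa_n,\theta\omega^{-1})\\
\to H^2(H_n,\theta)\to H^2(G_n,\theta)\to H^1(\kappa_n,\theta\omega^{-1}).
\end{multline*}
Here $\omega$ is trivial on $D_{0,\ell}$, and the absolute Galois group of $\kappa_\infty$ has order prime to $p$. This gives (4).
\end{proof}

By (3) and (4), there is a cocycle $c:G_0\to\FF_p(\chi^{-1})$ which vanishes on $D_{0,p}$ and satisfies $c(\tau)=1$. Up to a scalar, its class is the class $c_0$ of \cite{D}. For every $n\le\infty$ we get an exact sequence
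\begin{equation}\label{eq:c}
0\to\FF_p\,c\to H^1(G_n,\chi^{-1})\to H^1(D_{n,p},\chi^{-1})\to0.
\end{equation}
Put
\[
\rhob=\begin{pmatrix}1&\chi c\\0&\chi\end{pmatrix},
\]
let $V$ be its underlying space, and let $W=\ad^0\rhob$. The restriction of $\rhob$ to $G_\infty$ is a non-split extension of distinct characters, so $H^0(G_\infty,W)=0$.

\begin{defi}
Let $A$ be a profinite local ring with residue field $\FF_p$. A lift $\rho:G_n\to\GL_2(A)$ of $\rhob$ is \emph{admissible} if
\begin{enumerate}
\item $\det\rho=\varepsilon^{k-1}$;
\item $\tr\rho(\tau)=2$;
\item $\rho|_{D_{n,p}}$ has an unramified quotient which is free of rank one.
\end{enumerate}
\end{defi}

Fix $g_0\in I_{\infty,p}$ with $\chi(g_0)\ne1$. Every deformation has a unique representative for which $\rho(g_0)$ is diagonal and the upper right entry of $\rho(\tau)$ is $1$. We call it \emph{normalized}. For this representative, condition (3) says that the upper right entry vanishes on $D_{n,p}$ and that the upper left entry is $1$ on $I_{n,p}$. So admissibility is a closed condition, and admissible deformations are represented by a profinite local ring $R_n$. It is noetherian if $n$ is finite.

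Suppose that $n$ is finite and put $q=\ell^{p^n}$. If $\rho$ satisfies (1) and (2), then the tame relation shows that, in a suitable basis,
\begin{equation}\label{eq:st}
\rho(\tau)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(\Frob)=\begin{pmatrix}q^{k/2}&x\\0&q^{k/2-1}\end{pmatrix},
\end{equation}
where $\Frob\in D_{n,\ell}$ is a Frobenius element. Conversely, every $x$ with the right reduction gives such a local lift. Thus the local condition at $\ell$ is liftable, and its tangent space $L_\ell\subset H^1(D_{n,\ell},W)$ has dimension $1=h^0(D_{n,\ell},W)$.

The first part of the next lemma follows an argument of \cite[\S3.4]{D}. The last part is standard; compare \cite{H} and \cite{BC}.

\begin{lem}\label{lem:limit}
Each $R_n$ is topologically generated by traces. The maps $R_m\to R_n$ given by restriction, for $n\le m\le\infty$, are surjective, and $R_\infty=\varprojlim R_n$.
\end{lem}

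\begin{proof}
Let $\rho$ be a normalized admissible lift to $\FF_p[\epsilon]/(\epsilon^2)$ with trace $1+\chi$. The traces of $g$ and $g_0g$ show that the diagonal entries of $\rho(g)$ are $1$ and $\chi(g)$. The upper left entry of $\rho(\tau g)$ then shows that the lower left entry of $\rho(g)$ is zero. So the upper right entry is $\chi(c+\epsilon c')$ for a cocycle $c'$ which vanishes on $D_{n,p}$ and at $\tau$. By \eqref{eq:c}, $c'$ is a coboundary. It vanishes at $g_0$, so it is zero. This proves the first claim.

The second claim holds because $H^0(G_\infty,W)=0$ makes restriction injective on $H^1(G_n,W)$.

For the third, let $\rho:G_\infty\to\GL_2(A)$ be admissible, with $A$ finite. Choose an open normal subgroup $N\subset G_0$ such that $\rho$ is trivial on $N\cap G_\infty$ and $\varepsilon:N\to A^\times$ is trivial. Extend $\rho$ to $G_\infty N$ by making it trivial on $N$. For large $n$, the groups $G_n$, $D_{n,p}$ and $I_{n,p}$ have the same images in $G_0/N$ as they do for $n=\infty$. The extension is then admissible on $G_n$. So every finite quotient of $R_\infty$ factors through some $R_n$.
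\end{proof}

\begin{prop}\label{prop:pres}
For finite $n$, there is a presentation $R_n\simeq\ZZ_p[[Y_1,\dots,Y_g]]/(f_1,\dots,f_r)$ with $r\le g$.
\end{prop}

\begin{proof}
Let $R'$ be the ring defined by conditions (1) and (2) alone. Write $h^i=h^i(G_n,W)$ and $h^2_\ell=h^2(D_{n,\ell},W)$. The target of
\[
H^1(G_n,W)\to H^1(D_{n,\ell},W)/L_\ell
\]
has dimension $h^2_\ell$. Let $s$ be the dimension of the cokernel. Then $R'$ has a minimal presentation with $g=h^1-h^2_\ell+s$ generators.

The condition at $\ell$ is liftable. So the obstruction to a global lift lies in the kernel of $H^2(G_n,W)\to H^2(D_{n,\ell},W)$. When it vanishes, the obstruction to meeting the condition at $\ell$ lies in the cokernel above. As usual (see \cite{B}), the number of relations is at most the sum of the dimensions of these two spaces. The map on $H^2$ is surjective by the Poitou--Tate sequence, because ramification is also allowed at $\fp$. Hence $R'$ has at most
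\[
h^2-h^2_\ell+s=g-(h^1-h^2)=g-2p^n
\]
relations.

It remains to impose (3) by $2p^n$ equations. Let $\beta$ be the upper right entry of the normalized universal lift over $R'$. Let $J$ be the ideal generated by $\beta(D_{n,p})$ and let $\fm'$ be the maximal ideal of $R'$. A non-zero linear form $\lambda$ on $J/\fm'J$ gives a non-zero cocycle $\chi^{-1}\cdot(\lambda\circ\beta)$ on $D_{n,p}$ with values in $\chi^{-1}$. This cocycle vanishes at $g_0$, so it is not a coboundary. Thus $J$ is generated by $h^1(D_{n,p},\chi^{-1})=p^n$ elements.

Over $R'/J$ the upper left entry is a character of $D_{n,p}$ with pro-$p$ image. On inertia it factors through the principal units of $F_{n,\fp}$, which form a free $\ZZ_p$-module of rank $p^n$. So $p^n$ more equations make it unramified.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{A Heisenberg representation}\label{sec:heis}
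For $\theta\in\{\chi,\omega\}$, the cohomology of $H_0$ with values in $\theta$ is a line in degree one. By Nakayama's lemma, the cohomology of each of $\Omega(\chi\Psi)$ and $\Omega(\omega\Psi^{-1})$ is concentrated in degree one, where it is free of rank one. The generators $b$ and $u$ reduce modulo $T$ to non-zero multiples of $b_0$ and of the Kummer class of $p$. By Lemma~\ref{lem:coh}(1), $\Omega(\omega^k)$ has no cohomology, so the cochain $z$ exists.

The equations $db=du=0$ and $dz=-b\cup u$ say that
\[
\eta=\begin{pmatrix}\omega^k&\omega\Psi^{-1}b&z\\0&\omega\Psi^{-1}&u\\0&0&1\end{pmatrix}:H_0\to\GL_3(\Omega)
\]
is a representation. If $\omega(g)=1$, then $\eta(g)-1$ induces a map $\Omega^3/\Omega e_1\to\Omega e_1\oplus\Omega e_2$ with determinant $\Psi(g)^{-1}\Theta(g)$. Hence $\ord_T\Theta(g)$ depends only on the conjugacy class of $g$, and $d(\ell)$ does not depend on the choice of $\Frob_\ell$. Proposition~\ref{prop:smooth} will show that it does not depend on $b$, $u$ or $z$ either.

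\subsection{A reciprocity law}
By Lemma~\ref{lem:coh}, $H^1(G_\infty,\FF_p)$ is a line. It is spanned by the character $a$ which cuts out the subfield of degree $p$ of $\QQ(\zeta_\ell)$. We have an exact sequence
\begin{equation}\label{eq:V}
0\to\FF_p\,a\to H^1(G_\infty,V)\to H^1(G_\infty,\chi)\to0.
\end{equation}
On $D_{0,p}$ we have $V=\FF_p\oplus\chi$. Taking the first coordinate gives a map
\[
H^1(G_\infty,V)\to Q:=H^1(D_{\infty,p},\FF_p)/H^1_{\mathrm{ur}}(D_{\infty,p},\FF_p).
\]
It kills $a$, which is unramified at $p$. So it factors through $H^1(G_\infty,\chi)$, and we let
\[
\partial:H^1(H_\infty,\chi)\to Q
\]
be its restriction to the classes unramified at $\ell$. Put $\cK=\FF_p((T))$.

\begin{prop}\label{prop:rec}
The source and the target of $\partial$ can be identified with $\cK/\Omega$ in such a way that $\partial$ is multiplication by $\Theta_\ell$.
\end{prop}

\begin{proof}
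The module $(\cK/\Omega)(\Psi)$ is isomorphic to the module of locally constant functions $\Gamma\to\FF_p$. By Shapiro's lemma, the cohomology of a module $M$ over $F_\infty$ is therefore the cohomology of $M\otimes(\cK/\Omega)(\Psi)$ over $\QQ$. This is compatible with localization at $p$ and at $\ell$.

{\bf Step 1: the source and the target.}
Since $H^2(H_0,\Omega(\chi\Psi))=0$, the map $t\mapsto tb$ identifies $\cK/\Omega$ with $H^1(H_\infty,\chi)$.

Let $E=H^1(D_{0,p},\Omega(\omega\Psi^{-1}))$. It is torsion-free because $H^0(D_{0,p},\omega)=0$. By local duality, $H^2(D_{0,p},\Omega(\omega\Psi^{-1}))=\FF_p$. So there is an exact sequence
\[
0\to E/TE\to H^1(D_{0,p},\omega)\to\FF_p\to0,
\]
whose middle term has dimension two. Hence $E$ is free of rank one. It is generated by $u$, since $p$ is not a $p$-th power in $\QQ_p$. Local duality now shows that $\xi\mapsto\inv_p(\xi\cup u)$ is an isomorphism $H^1(D_{\infty,p},\FF_p)\to\cK/\Omega$. The unramified classes form a submodule of length one, so they map onto $T^{-1}\Omega/\Omega$. Thus $Q\simeq\cK/T^{-1}\Omega$.

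{\bf Step 2: a Massey product.}
Since $H^2(G_\infty,\FF_p)=0$, the $\cK$-vector space $H^2(G_0,\cK(\Psi))$ is a quotient of the finitely generated $\Omega$-module $H^2(G_0,\Omega(\Psi))$. So it is zero, and there is a cochain $y:G_0\to\cK(\Psi)$ with $dy=-c\cup b$. The pair $(y,b)$ is a cocycle with values in $V\otimes\cK(\Psi)$, and $y$ is a cocycle on $D_{0,p}$. Under the identifications of Step 1,
\[
\partial(t)=t\cdot\inv_p(y\cup u)\in\cK/T^{-1}\Omega.
\]
The cochain
\[
m=y\cup u+c\cup z
\]
is a $2$-cocycle on $G_0$ with values in $\cK(\omega)$. It equals $y\cup u$ on $D_{0,p}$, where $c$ vanishes. The local invariants of a global class add up to zero, so $\inv_p(y\cup u)=-\inv_\ell(m)$.

{\bf Step 3: the invariant at $\ell$.}
Put $\phi=\Frob_\ell$ and $\psi=\Psi(\phi)$. As $\ell\in\cL$, the element $\psi-1$ is a uniformizer of $\Omega$. On $D_{0,\ell}$, the character $\omega$ is trivial and $b$, $u$, $z$ are unramified. So on this group $b=d\beta$, where $\beta=b(\phi)/(\psi-1)\in\cK(\Psi)$.

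It follows that $y-c\cup\beta$ is a cocycle on $D_{0,\ell}$. It is a coboundary, because $\Psi\ne1$ on $D_{0,\ell}$ gives $H^1(D_{0,\ell},\cK(\Psi))=0$. Hence $m$ is locally cohomologous to $c\cup z'$, where $z'=z+\beta\cup u$. Now $dz'=0$, so $z'$ is an unramified homomorphism $D_{0,\ell}\to\cK$, and
\[
z'(\phi)=z(\phi)+\frac{b(\phi)u(\phi)}{\psi-1}=\frac{\Theta_\ell}{\psi-1}.
\]
Since $c$ is ramified at $\ell$, the invariant of $c\cup z'$ is $z'(\phi)$ times an element of $\FF_p^\times$. Finally, multiplication by $\psi-1$ identifies $\cK/T^{-1}\Omega$ with $\cK/\Omega$.
\end{proof}

\subsection{Deformations over $F_\infty$}

\begin{prop}\label{prop:smooth}
The tangent space of $R_\infty$ has dimension $d(\ell)$. If $d=d(\ell)$ is finite, then $R_\infty\simeq\ZZ_p[[X_1,\dots,X_d]]$.
\end{prop}

\begin{proof}
On $D_{0,p}$ we have $W=\chi^{-1}\oplus\FF_p\oplus\chi$, where the summands are the upper right, diagonal and lower left entries. Define
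\[
\loc:H^1(G_\infty,W)\to H^1(D_{\infty,p},\chi^{-1})\oplus Q\oplus\FF_p
\]
by taking the first two components of a class $\xi$ at $p$, and the lower left entry $w$ of $\xi(\tau)$. The trace of $(1+\epsilon\xi)\rhob$ at $\tau$ is $2+\epsilon w$. So the tangent space of $R_\infty$ is $\ker(\loc)$.

Sending a matrix to its first column gives an exact sequence $0\to\chi^{-1}\to W\to V\to0$. Its connecting map sends $e_1\in H^0(G_\infty,V)$ to $-2c$. By Lemma~\ref{lem:coh}(4) we get an exact sequence
\[
0\to H^1(G_\infty,\chi^{-1})/\FF_p\,c\to H^1(G_\infty,W)\to H^1(G_\infty,V)\to0.
\]
By \eqref{eq:c}, $\loc$ maps the first term isomorphically onto the first summand of its target. Hence $\loc$ has the same kernel and cokernel as the induced map $H^1(G_\infty,V)\to Q\oplus\FF_p$. This map kills $a$. Evaluation at $\tau$ maps $H^1(G_\infty,\chi)$ onto $\FF_p$, with kernel $H^1(H_\infty,\chi)$. So \eqref{eq:V} gives
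\[
\dim\ker(\loc)=1+\dim\ker\partial,\qquad\coker(\loc)\simeq\coker\partial.
\]
By Proposition~\ref{prop:rec}, the kernel of $\loc$ has dimension $d(\ell)$, and $\loc$ is surjective if $d(\ell)$ is finite.

Suppose that $d(\ell)$ is finite. Let $A'\to A$ be a surjection of finite local rings with kernel of order $p$, and let $\rho$ be admissible over $A$. Since $H^2(G_\infty,W)=0$, it has a lift $\rho'$ to $A'$ with determinant $\varepsilon^{k-1}$. The restriction $\rho|_{D_{\infty,p}}$ has a lift satisfying (1) and (3), because unramified characters lift and $D_{\infty,p}$ has $p$-cohomological dimension one. This local lift differs from $\rho'$ by a class in $H^1(D_{\infty,p},W)$. As $\loc$ is surjective, we can change $\rho'$ by a global class so that (2) and (3) both hold. Therefore $R_\infty$ is formally smooth over $\ZZ_p$.
\end{proof}

\section{Hecke algebras}\label{sec:hecke}

In this section $n$ is finite. Let $U\in R_\infty$ be the eigenvalue of Frobenius on the unramified quotient at $p$ of the universal deformation. We also write $U$ for its image in $R_n$.

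\begin{lem}\label{lem:map}
There are surjections $R_n\to\TT_n^+\to\TT_n$ which send the trace of $\Frob_\fq$ to $T_\fq$.
\end{lem}

\begin{proof}
Let $f\in\Pi_n^+$. Its Galois representation $\rho_f$ is irreducible, with determinant $\varepsilon^{k-1}$ and residual semisimplification $1\oplus\chi$. Since $a_\fp(f)$ is a unit, $\rho_f|_{D_{n,p}}$ has an unramified quotient \cite{Wi}. By Ribet's lemma \cite{R}, some stable lattice reduces to a non-split extension with sub $1$ and quotient $\chi$. The ordinary line splits this extension on $D_{n,p}$. By \eqref{eq:c}, the extension is isomorphic to $\rhob$.

In particular $\rho_f$ is ramified at $\ell$. So $f$ is Steinberg at $\ell$ and $\rho_f(\tau)$ is unipotent. Thus $\rho_f$ defines a point of $R_n$. The image of $R_n$ in $\prod_f\overline\ZZ_p$ is $\TT_n^+$, by Lemma~\ref{lem:limit} and the Chebotarev theorem.
\end{proof}

The image of $U+p^{k-1}U^{-1}$ in $\TT_n$ is $T_\fp$, and \eqref{eq:st} determines the Atkin--Lehner sign at $\ell$. So $\TT_0$ is the algebra considered in \cite{M}, \cite{W} and \cite{D}. It is non-zero by \cite{M} for $k=2$ and by \cite{W} for $k>2$.

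\begin{lem}\label{lem:irr}
The representation $\rho_x$ attached to a point $x:R_n\to\overline\ZZ_p$ is irreducible over $\overline\QQ_p$.
\end{lem}

\begin{proof}
A stable line would reduce to the only stable line of $\rhob$. So it would carry a character $\nu$ lifting the trivial character. Conditions (2) and (3) force $\nu$ to be unramified everywhere, hence of finite order. But the line is fixed by $\tau$, so \eqref{eq:st} gives $\nu(\Frob)=q^{k/2}$. This is a contradiction.
\end{proof}

We need two results from the literature. We state the first in the case that concerns us. Its hypotheses are met because $F_n$ is totally real and abelian over $\QQ$, and $\chi$ is odd, non-trivial at $\fp$, and cuts out an abelian extension of $\QQ$.

\begin{thm}[Skinner--Wiles \cite{SW}]\label{thm:SW}\leavevmode
\begin{enumerate}
\item An admissible lift of $\rhob|_{G_n}$ to $\overline\ZZ_p$ which is irreducible over $\overline\QQ_p$ comes from a Hilbert newform.
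\item There is a finite totally real extension $L/F_n$ such that, for every prime ideal $\mathfrak P$ of $R_n$, the universal deformation modulo $\mathfrak P$ is pro-modular over $L$. That is, its trace on $\Gal(\overline\QQ/L)$ is a specialization of the one carried by Hida's nearly ordinary Hecke algebra over $L$.
\end{enumerate}
\end{thm}

Part (1) is a case of \cite[Theorem A]{SW}. Part (2) is \cite[Proposition 4.1]{SW}, which concludes that every prime of the nearly ordinary deformation ring of a good pair is pro-modular. The field $L$ is constructed, and the hypotheses of that proposition are verified, in their proof of Theorem A. We apply that proof to $\rho_f|_{G_n}$ for any $f\in\Pi_0$, with the lattice whose reduction is $\rhob$.

\begin{thm}[Newton--Thorne {\cite[Theorem B]{NT}}]\label{thm:NT}
If $f$ is a non-CM cuspidal Hilbert newform of regular weight over a totally real field $F$, then the Bloch--Kato Selmer group $H^1_f(F,\ad\rho_f)$ is zero.
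\end{thm}

\begin{lem}\label{lem:finite}
The ring $R_n$ is a complete intersection which is finite and flat over $\ZZ_p$.
\end{lem}

\begin{proof}
Let $\mathfrak P$ be a prime ideal of $R_n$. Hida's Hecke algebra is finite over the weight algebra, which records the determinant and the characters of inertia above $p$. For an admissible deformation these take values in $\ZZ_p$. By Theorem~\ref{thm:SW}(2), the traces of elements of $\Gal(\overline\QQ/L)$ in $R_n/\mathfrak P$ are therefore integral over $\ZZ_p$.

Every $g\in G_n$ has a power which comes from $\Gal(\overline\QQ/L)$. So the eigenvalues of $g$ are integral, and so is its trace. Finitely many traces generate $R_n$ topologically. Hence $R_n/\mathfrak P$ is finite over $\ZZ_p$ for every $\mathfrak P$, and so is $R_n$.

In the notation of Proposition~\ref{prop:pres}, it follows that $r=g$ and that $p,f_1,\dots,f_g$ is a system of parameters of $\ZZ_p[[Y_1,\dots,Y_g]]$. It is thus a regular sequence.
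\end{proof}

\begin{lem}\label{lem:points}
Every point $x:R_n\to\overline\ZZ_p$ comes from some $f\in\Pi_n^+$. We have $f\in\Pi_n$ if and only if $\rho_x$ is crystalline at $\fp$, and otherwise $x(U)=1$. The ring $R_n[1/p]$ is reduced.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:irr} and Theorem~\ref{thm:SW}(1), $\rho_x\simeq\rho_f$ for a newform $f$ of parallel weight $k$ and trivial character. Its level away from $\fp$ is $\ell$.

Ordinary representations are semistable \cite{P}. The Frobenius eigenvalues of $\rho_x$ at $\fp$ are $x(U)$ and $p^{k-1}/x(U)$. So the monodromy operator can be non-zero only if $k=2$ and $x(U)^2=1$, and then $x(U)=1$. By local-global compatibility at $\fp$ \cite{Sa}, in the crystalline case $f$ has level $\ell$ and $a_\fp(f)=x(U)+p^{k-1}/x(U)$. In the other case it has level $\ell\fp$ and $a_\fp(f)=1$. This proves the first two claims.

The tangent space of $R_n[1/p]$ at $x$ embeds in $H^1(G_n,\ad^0\rho_f)$. Its elements are ordinary at $\fp$, so they are de Rham. The local components of $f$ are generic. Hence $H^1_g=H^1_f$ at $\fp$ and $H^1=H^1_f$ at $\ell$ (see \cite[\S1]{NT}). So the tangent space lies in $H^1_f(F_n,\ad\rho_f)$. The form $f$ is Steinberg at $\ell$, so it does not have CM, and this group is zero by Theorem~\ref{thm:NT}.
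\end{proof}

Restriction preserves the property of being crystalline. So the maps $R_{n+1}\to R_n$ induce surjections $\TT_{n+1}\to\TT_n$, and these are the base change maps.

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemmas~\ref{lem:finite} and~\ref{lem:points}, $R_n$ is a reduced finite flat complete intersection, and all of its $\overline\ZZ_p$-points factor through $\TT_n^+$. So the surjection $R_n\to\TT_n^+$ of Lemma~\ref{lem:map} is injective.
\end{proof}

To compare the layers we use the action of $\Gamma$ on $R_\infty$. Choose $\sigma$ in the wild inertia group at $p$ which maps to a generator of $\Gamma$. Then $\rhob(\sigma)=1$ and $G_n=G_\infty\rtimes\overline{\langle\sigma^{p^n}\rangle}$, with similar decompositions of $D_{n,p}$ and $I_{n,p}$.

Let $\rho$ be the universal lift over $R_\infty$. As $F_\infty$ has only one prime above each of $p$ and $\ell$, the lift $g\mapsto\rho(\sigma g\sigma^{-1})$ is again admissible. So there are an automorphism $\alpha$ of $R_\infty$ and a matrix $B\in\GL_2(R_\infty)$ reducing to the identity such that
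\begin{equation}\label{eq:sigma}
\rho(\sigma g\sigma^{-1})=B\,\alpha(\rho(g))\,B^{-1}\qquad(g\in G_\infty).
\end{equation}
We scale $B$ so that $\det B=1$. Put $\bar R=R_\infty/p$ and let $\fm$ be its maximal ideal. The next lemma uses a standard device from the study of wildly ramified automorphisms, as in \cite{Se}.

\begin{lem}\label{lem:growth}
Suppose that $d(\ell)\le p^e$ and $n\ge e$. Then $R_\infty\to\bar R/\fm^{p^{n-e}}$ factors through $R_n$.
\end{lem}

\begin{proof}
The action of $\alpha$ on $\fm/\fm^2$ comes from the action of $\Gamma$ on the tangent space. So it is unipotent, and $\alpha^{p^e}$ acts trivially on $\fm/\fm^2$.

Let $S=B\circ\alpha$, an additive automorphism of $\bar R^2$. By \eqref{eq:sigma}, $S\rho(g)S^{-1}=\rho(\sigma g\sigma^{-1})$. The map $S^{p^e}-1$ sends $\fm^j\bar R^2$ into $\fm^{j+1}\bar R^2$ for every $j\ge0$. In characteristic $p$ we have $S^{p^n}-1=(S^{p^e}-1)^{p^{n-e}}$. So $S^{p^n}$ is the identity modulo $\fm^{p^{n-e}}$. Hence the reduction of $\rho$ to $\bar R/\fm^{p^{n-e}}$ extends to $G_n$ by sending $\sigma^{p^n}$ to the identity, and this extension is admissible.
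\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose first that $k>2$. Then $\TT_\infty\simeq R_\infty$ by Theorem~\ref{thmC} and Lemma~\ref{lem:limit}. The statements about $\TT_\infty$ follow from Proposition~\ref{prop:smooth}. If $d$ is finite, Lemma~\ref{lem:growth} gives, for $n\ge e$,
\[
\rank_{\ZZ_p}\TT_n\ge\dim_{\FF_p}\bar R/\fm^{p^{n-e}}=\binom{p^{n-e}+d-1}{d}.
\]

Now let $k=2$ and let $d$ be finite, so that $R_\infty$ is a power series ring. At a form in $\Pi_0$, the element $U$ specializes to a Weil number of absolute value $\sqrt p$. Hence $U\ne1$, and we can write $U-1=p^jw$ with $w\notin pR_\infty$. By Lemma~\ref{lem:points}, $w$ vanishes at every form in $\Pi_n^+\setminus\Pi_n$. By Theorem~\ref{thmC}, it therefore kills the kernel of $R_n\to\TT_n$ for every $n$. So it kills the kernel of the surjection $R_\infty\to\TT_\infty$. As $R_\infty$ is a domain, this surjection is an isomorphism.

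Let $v$ be the $\fm$-adic order of $w$ in $\bar R$. By Lemma~\ref{lem:growth}, for large $n$ the cyclic module
\[
w\cdot(\bar R/\fm^{p^{n-e}})\simeq\bar R/\fm^{p^{n-e}-v}
\]
is a quotient of $\TT_n$. Its dimension is $\binom{p^{n-e}-v+d-1}{d}$.

In both cases we get the stated bound on the rank, since every $\TT_n$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The character $\omega\Psi^{-1}$ cuts out $\QQ(\mu_{p^\infty})$. Let $\cU$ be the image of its kernel under $\eta$. This is a group of unipotent matrices, which we write as triples $(b,u,z)$. The commutator of $(b_1,u_1,z_1)$ and $(b_2,u_2,z_2)$ is $(0,0,b_1u_2-b_2u_1)$.

Let $M$ be the image of $\cU$ in $\Omega^2$ under $(b,u)$. It is a closed subgroup, stable under $(\chi\Psi(g),\omega\Psi^{-1}(g))$ for all $g\in H_0$. So each of its two projections is an ideal of $\Omega$. The classes of $b$ and $u$ modulo $T$ stay non-zero over $\QQ(\mu_{p^\infty})$, because $\chi$ and $\omega$ are non-trivial. Hence both projections are equal to $\Omega$.

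The primes in $\cL$ correspond to the cosets of $\cU$ on which $\omega=1$ and the value $\psi$ of $\Psi$ generates $\Gamma$. Fix such a coset. We compute the distribution of $\ord_T\Theta$ for its invariant probability measure.

{\bf Case $k\not\equiv2\pmod{p-1}$.}
The torsion subgroup of $\Gal(\QQ(\mu_{p^\infty})/\QQ)$ acts on the two coordinates by the distinct characters $\chi$ and $\omega$. So $M=\Omega^2$, and the commutator formula shows that $\cU$ is the full unipotent group. Thus $(b,u,z)$ is uniformly distributed in $\Omega^3$ on our coset. The constant term of
\[
\Theta=bu+(\psi-1)z
\]
is a product of two independent uniform elements of $\FF_p$. Since $\psi-1$ is a uniformizer, the other coefficients are uniform, and independent of each other and of the constant term. So $\ord_T\Theta=0$ with probability $(1-1/p)^2$. For $j\ge1$, we have $\ord_T\Theta=j$ with probability $\frac{2p-1}{p^2}\cdot\frac{p-1}{p^j}$.

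{\bf Case $k\equiv2\pmod{p-1}$.}
Let $\iota$ be the involution of $\Omega$ which inverts $\Gamma$. As $\chi=\omega$, we may take $u=\iota b$. The function $g\mapsto b(g)u(g)$ has coboundary $-(b\cup u+u\cup b)$, and so does $z+\iota z$. Their difference is a cocycle with values in $\Omega(\omega^k)$. It is a coboundary, so it vanishes on $\ker\omega$. On $\ker\omega$ we therefore have
\[
z=\tfrac12\,b\,\iota(b)+z^-,\qquad z^-\in\Omega^-:=\{x\in\Omega:\iota x=-x\}.
\]
The commutators $b_1\iota(b_2)-b_2\iota(b_1)$ fill up $\Omega^-$. So $(b,z^-)$ is uniformly distributed in $\Omega\times\Omega^-$ on our coset.

Put $s=\psi^{1/2}-\psi^{-1/2}$. Then $\Omega=\FF_p[[s]]$ and $\iota s=-s$, and
\[
\psi^{-1/2}\Theta=\tfrac12(\psi^{1/2}+\psi^{-1/2})\,b\,\iota(b)+sz^-\in\FF_p[[s^2]].
\]
The constant term is the square of a uniform element of $\FF_p$. The coefficients of $s^2,s^4,\dots$ are uniform, and independent of each other and of the constant term. So the order is never odd, and it equals $2m-2$ with probability $(p-1)/p^m$.

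In both cases the probabilities do not depend on the coset. The conditions $\ell\in\cL$ and $\ord_T\Theta_\ell=j$ depend only on the conjugacy class of $\Frob_\ell$ in the finite extension cut out by $\eta$ modulo $T^{j+2}$. The Chebotarev theorem gives the densities $P(d)$. They add up to $1$, so the primes with $d(\ell)=\infty$ have density zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
By Theorem~\ref{thmC}, $t_n(\ell)$ is the dimension of the tangent space of $R_n$. This space embeds in the tangent space $\mathcal S$ of $R_\infty$, which gives the upper bound.

Put $j=p^n-1$. Every element of the $\Omega$-module $\mathcal S$ is killed by a power of $T$, so $\dim\mathcal S[T^j]\ge\min(d(\ell),j)$. It suffices to show that each $\xi\in\mathcal S[T^j]$ comes from an admissible deformation over $F_n$.

Let $A_i=(T^{-i}\Omega/\Omega)(\Psi)$ and $A_\infty=(\cK/\Omega)(\Psi)$. Since $H^0(G_\infty,W)=0$, the class $\xi$ comes from a class $\xi_j\in H^1(G_0,W\otimes A_j)$. Let $\xi'$ be the image of $\xi_j$ in
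\[
H^1(G_0,W\otimes A_{j+1})=H^1(G_n,W).
\]
It satisfies the condition at $\tau$ because $\xi$ does. Its $\chi^{-1}$-component at $p$ is zero because $H^0(D_{\infty,p},\chi^{-1})=0$. On inertia, the diagonal component of $\xi_j$ lies in the kernel of $H^1(I_{0,p},A_j)\to H^1(I_{0,p},A_\infty)$. This kernel is the image of $H^0(I_{0,p},A_\infty/A_j)=A_{j+1}/A_j$, so it maps to zero in $H^1(I_{0,p},A_{j+1})$. Thus the diagonal component of $\xi'$ is unramified, and $\xi'$ is admissible.

The densities now follow from Theorem~\ref{thmB}. For the last claim, recall that an artinian complete intersection of embedding dimension $t$ has length at least $2^t$, and apply this to $\TT_n^+/p$ when $d(\ell)\ge p^n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
The constant term of $\Theta_\ell$ is the product of the constant terms of $b(\Frob_\ell)$ and $u(\Frob_\ell)$. The first is non-zero exactly when $b_0$ is locally non-zero at $\ell$. The second is non-zero exactly when $p$ is not a $p$-th power modulo $\ell$. This proves the criterion.

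Suppose that $d(\ell)=1$, so that $R_\infty\simeq\ZZ_p[[X]]$. This ring depends only on $k$ modulo $p-1$. For each weight $k'\equiv k\pmod{p-1}$, a form in the corresponding set $\Pi_0$ gives a point of $R_\infty$ fixed by $\alpha$.

Different weights give different points. Indeed, two lifts of $\rhob$ to $G_0$ which agree on $G_\infty$ differ by a character of $\Gamma$. If both satisfy (3), this character is unramified at $p$, hence trivial. So $\alpha(X)-X$ has infinitely many zeros, and $\alpha$ is the identity by the Weierstrass preparation theorem.

By \eqref{eq:sigma}, $B$ now normalizes $\rho(D_{\infty,p})$, so it preserves the ordinary line. Let $t$ be its eigenvalue on the unramified quotient. Over any quotient of $\bar R$, the representation $\rho$ has exactly one extension to $G_n$ which lifts $\rhob$ and has determinant $\chi$. It sends $\sigma^{p^n}$ to $B^{p^n}$, and it is admissible if and only if $t^{p^n}=1$. Therefore
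\[
\TT_n^+/p\simeq R_n/p\simeq\FF_p[[X]]/(t-1)^{p^n}.
\]
The dimension of this ring is $p^n$ times its dimension for $n=0$.
\end{proof}

\end{document}
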